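\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\0}{\bar 0}
\newcommand{\1}{\bar 1}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}

\numberwithin{equation}{subsection}

\begin{document}

\title[Stable Elements for Lie Superalgebras]
{\bf Stable Elements in the Cohomology of Lie Superalgebras}
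\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a complex algebraic supergroup with reductive even part, and let $K$ be a subgroup which detects its cohomology. We prove that restriction identifies the cohomology of $G$, in every degree and with arbitrary coefficients, with the stable classes in the cohomology of $K$. This turns the embedding theorem of Lehrer, Nakano and Zhang, and its later extensions, into an isomorphism valid for all classical Lie superalgebras. For $\gl(m|n)$ the image is cut out by invariance under a symmetric group and one further equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} The cohomology of a finite group in characteristic $p$ is tied to that of a Sylow $p$-subgroup $P$ by two theorems. The first says that restriction to $P$ is injective. The second, due to Cartan and Eilenberg \cite[XII.10]{CE}, says that its image consists of the \emph{stable} classes. By Alperin's fusion theorem \cite{Al}, a class is stable precisely when its restriction to each subgroup of $P$ is fixed by the normalizer of that subgroup. It is the second theorem which allows one to recover the cohomology from local information. Its proof rests on the double coset formula, which Feshbach \cite{Fe} extended to compact Lie groups.

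\subsection{} Let $\g=\g_{\0}\oplus\g_{\1}$ be a classical Lie superalgebra over $\C$. Thus $\g_{\0}$ is the Lie algebra of a reductive group $G_{\0}$ acting compatibly on $\g_{\1}$, and $\g$ need not be simple. Under a hypothesis on the orbits of this action, Boe, Kujawa and Nakano \cite{BKN} constructed a subalgebra $\f$ and a group $N$ for which
$$\HH^{\bullet}(\g,\g_{\0},\C)\cong \HH^{\bullet}(\f,\f_{\0},\C)^{N}.$$
Arbitrary coefficients were taken up by Lehrer, Nakano and Zhang. Their main theorem \cite[Theorem 3.3.1]{LNZ} asserts that
$$\res:\HH^{i}(\g,\g_{\0},M)\rightarrow \HH^{i}(\f,\f_{\0},M)$$
is injective when $\g$ is of Type I (see Section~\ref{S:remarks} concerning type $P$). Parabolic subalgebras attached to $\f$ were used in \cite{GGNW} to carry its consequences for support varieties beyond Type I.

The question of injectivity has since been settled. Serganova and Sherman \cite{SS1} and Serganova and Vaintrob \cite{SV} found small detecting subgroups, which they call splitting, in all the simple types. Serganova, Sherman and Vaintrob \cite{SSV} proved that the minimal detecting subgroups of any supergroup with reductive even part are conjugate, and named them Sylow subgroups. These results are the analogue of the first theorem above. To our knowledge the image of restriction has not been determined for general $M$, even when $\g=\gl(m|n)$. It can be smaller than the space of $N$-invariants in any positive degree.

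\subsection{} Our purpose is to prove the analogue of the second theorem. An affine algebraic supergroup $G$ is \emph{quasireductive} if the identity component of $G_{\0}$ is reductive. A closed quasireductive subgroup $K$ is \emph{detecting} if $\HH^{i}(G,M)\to\HH^{i}(K,M)$ is injective for all $i$ and all rational $G$-modules $M$. For $R\leq G$, the normalizer $N_{G_{\0}}(R)$ and the centralizer $\g^{R}$ both act on $\HH^{i}(R,M)$. We call $\zeta\in\HH^{i}(K,M)$ \emph{stable} if, for every closed quasireductive subgroup $R\leq K$,
\begin{equation}\label{E:stable}
\res_{R}\zeta\ \text{ is fixed by $N_{G_{\0}}(R)$ and annihilated by $\g^{R}$.}
\end{equation}

\begin{thm}\label{T:main} Let $G$ be a quasireductive supergroup over $\C$, and let $K$ be any detecting subgroup, for example a Sylow subgroup. For every rational $G$-module $M$ and every $i\geq 0$, restriction is an isomorphism
$$\HH^{i}(G,M)\xrightarrow{\ \sim\ }\{\zeta\in\HH^{i}(K,M):\ \zeta\text{ is stable}\}.$$
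Moreover, it suffices to impose \eqref{E:stable} for a finite set of subgroups $R$, which depends neither on $M$ nor on $i$.
\end{thm}

For the basic example of \cite{LNZ} the conditions become very simple. Let $\g=\gl(m|n)$ with $m\geq n\geq1$ and $m\geq2$, and denote the matrix units by $E_{a,b}$. For $1\leq j\leq n$ let $\f_{(j)}$ be the copy of $\gl(1|1)$ on the indices $j,m+j$. Then $\f=\f_{(1)}\oplus\dots\oplus\f_{(n)}\oplus\gl(m-n)$, and the symmetric group $\Sigma_n$ permutes the $\f_{(j)}$. Set
$$(\f',y)=\begin{cases}(\f_{(3)}\oplus\dots\oplus\f_{(n)},\ E_{1,2})&\text{if }m=n,\\
(\f_{(2)}\oplus\dots\oplus\f_{(n)},\ E_{1,m})&\text{if }m>n.\end{cases}$$

\begin{thm}\label{T:gl} Let $M$ be a finite-dimensional $\gl(m|n)$-module which is semisimple over $\g_{\0}$. For all $i\geq0$, restriction is an isomorphism
$$\HH^{i}(\g,\g_{\0},M)\xrightarrow{\ \sim\ }\{\zeta\in\HH^{i}(\f,\f_{\0},M)^{\Sigma_n}:\ y\cdot\res_{\f'}\zeta=0\}.$$
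\end{thm}

\subsection{} We do not use a double coset formula. Instead we look for two smaller subgroups $K,L$ of $G$ such that a class on $K$ extends to $G$ as soon as its restriction to $K\cap L$ extends to $L$. The model is the computation of finite group cohomology from amalgams of local subgroups (cf.\ \cite{We}).

In Section 2 we recall the facts about detecting subgroups that we need, and express this property as the splitting of one map of $G$-modules. Section 3 contains two localization lemmas. In Section 4 the pairs $(K,L)$ are constructed for the supergroups in Kac's list, mostly by showing that an explicit integral operator is invertible. Theorem~\ref{T:main} is deduced by induction in Section 5. In Section 6 we prove Theorem~\ref{T:gl} and its counterpart in types $Q$ and $P$.

\section{Detecting subgroups}

\subsection{Notation:} Unless they are called unipotent, parabolic or Borel, all supergroups are quasireductive. Subgroups are closed. Modules are rational and may be infinite-dimensional; injective and projective modules coincide. We write $\g=\operatorname{Lie}G$ and $\dim G=\dim\g_{\0}+\dim\g_{\1}$. When $G$ is connected, $\HH^{i}(G,M)=\HH^{i}(\g,\g_{\0},M)$. Formulas involving points of a supervariety refer to points with values in a supercommutative algebra.

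If $K\leq G$, then $G/K$ is smooth and affine, induction from $K$ is exact, and
\begin{equation}\label{E:shapiro}
\HH^{i}(K,M)\cong\HH^{i}(G,M\otimes\C[G/K])
\end{equation}
(see \cite[Section 2]{SS1}). Under \eqref{E:shapiro}, restriction maps are induced by the inclusions of function algebras. Each simple $G_{\0}$-module has finite multiplicity in $\C[G/K]$.

\subsection{Integrals and Sylow subgroups:} An \emph{integral} on $G/K$ is a $G$-invariant linear form on $\C[G/K]$. An integral which takes the value $1$ on the function $1$ is called a \emph{mean}, and is denoted by $\E$. For $R\leq K\leq G$, an integral on $K/R$ induces a $G$-map $\C[G/R]\to\C[G/K]$, integration along the fibres. We use the following results.

\begin{itemize}
\item[(2.2.1)] A nonzero integral on $G/K$ exists if and only if $K$ acts trivially on the Berezinian of $\g/\mathfrak k$. It is unique up to a scalar, and its kernel contains no nonzero ideal \cite[Sections 3, 5]{SSV}.
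\item[(2.2.2)] The subgroup $K$ is detecting if and only if $G/K$ has a mean. In that case a $G$-module which is injective over $K$ is injective \cite[Section 2]{SS1}.
\item[(2.2.3)] The Sylow subgroups, that is, the minimal detecting subgroups, are conjugate under $G_{\0}$ \cite[Theorem 1.1]{SSV}.
\item[(2.2.4)] Let $G'$ be the smallest subgroup whose Lie superalgebra contains $\g_{\1}$. It is connected, normal and detecting. If $\g$ contains no copy of $\osp(1|2)$, then $G'$ is the Sylow subgroup of $G$ \cite[Theorem 1.2]{SSV}.
\end{itemize}

If $R\leq K\leq G$, then $R$ is detecting in $G$ if and only if $R$ is detecting in $K$ and $K$ is detecting in $G$. The only point needing comment is that a mean on $G/R$ gives one on $K/R$. Since $G/R$ and $G/K$ have means, $K/R$ has a nonzero integral by (2.2.1). Integrating along the fibres and then over $G/K$ gives a nonzero multiple of the mean of $G/R$. So the integral on $K/R$ does not vanish on $1$. In particular, a Sylow subgroup of a detecting subgroup is a Sylow subgroup of $G$.

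\subsection{The classical series:}\label{S:series} A space of type $GL$, $OSp$, $Q$ or $P$ is a finite-dimensional superspace $V$ equipped, respectively, with no structure, an even nondegenerate supersymmetric form, an odd involution, or an odd nondegenerate supersymmetric form. Direct sums and summands are understood to respect the structure. Let $G(V)$ be the automorphism supergroup of $V$, with Lie superalgebra $\g(V)$.

Let $J(V)\subseteq\operatorname{End}V$ consist of all endomorphisms in type $GL$, of the self-adjoint ones in types $OSp$ and $P$, and of those supercommuting with the involution in type $Q$. If $V=A\oplus A'$, then
$$X_A(V)=G(V)/(G(A)\times G(A'))$$
is the closed subvariety of $J(V)$ formed by the idempotents with image isomorphic to $A$. It is connected. We write $1_A$ for the projection onto a summand $A$. If $V$ has no summand isomorphic to $A$, then $X_A(V)$ is empty.

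Let $U$ be the space of dimension $(1|1)$ in type $GL$, and of dimension $(2|2)$ in the other types. Write
$$V=V_\circ\oplus U_1\oplus\dots\oplus U_n,\qquad U_j\cong U,$$
with $n$ maximal. In type $GL$ we may suppose that $V_\circ$ is even.

\begin{itemize}
\item[(2.3.1)] The subgroup $F=G(V_\circ)\times\prod_jG(U_j)$ is detecting in $G(V)$. See \cite[Theorem 1.1]{SS1} for types $GL$ and $Q$, and \cite[Section 5]{SV} for types $OSp$ and $P$.
\item[(2.3.2)] In types $GL$ and $OSp$, the group $G(V_\circ)$ is either even or $OSp(1|2k)$, so its modules are semisimple.
\item[(2.3.3)] In types $Q$ and $P$, the space $V_\circ$ is zero or of dimension $(1|1)$, and $\operatorname{Lie}F$ contains no $\osp(1|2)$. Indeed, it has a series of ideals in each of whose factors the odd elements supercommute.
\end{itemize}

\subsection{Amalgams:} A pair $(K,L)$ of subgroups of $G$, with quasireductive intersection, will be called an \emph{amalgam} if the following conditions hold.
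\begin{itemize}
\item[(A1)] $K$ and $L$ have smaller dimension than $G$, $K$ is detecting in $G$, and $K\cap L$ is detecting in $L$.
\item[(A2)] Some Sylow subgroup of $K$ contains a detecting subgroup of $K\cap L$.
\item[(A3)] The natural map $\delta:\C[G/K]/\C\to\C[G/(K\cap L)]/\C[G/L]$ is a split injection of $G$-modules.
\end{itemize}
By (2.2.4) and transitivity, (A2) holds whenever
\begin{equation}\label{E:A2}
\text{$K\cap L$ is even, or $K\cap L$ is detecting in $K$, or $\mathfrak k$ contains no $\osp(1|2)$.}
\end{equation}

\begin{prop}\label{P:glue} Assume \textup{(A3)}. If the restriction of $\zeta\in\HH^{i}(K,M)$ to $K\cap L$ extends to $L$, then $\zeta$ extends to $G$.
\end{prop}

\begin{proof} Use \eqref{E:shapiro}, and let $\bar\zeta$ be the image of $\zeta$ in $\HH^{i}(G,M\otimes(\C[G/K]/\C))$. The hypothesis gives $\delta_*\bar\zeta=0$. Hence $\bar\zeta=0$, and the long exact sequence shows that $\zeta$ comes from $\HH^{i}(G,M)$.
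\end{proof}

\begin{lem}\label{L:criteria} Each of the following implies \textup{(A3)}.
\begin{itemize}
\item[(a)] $K$ and $L$ generate $G$, and $\C[G/K]/\C$ is an injective $G$-module.
\item[(b)] There is a $G$-map $\psi:\C[G/(K\cap L)]\to\C[G/K]$ which vanishes on $\C[G/L]$ and induces an injective endomorphism of $\C[G/K]/\C$.
\end{itemize}
\end{lem}

\begin{proof} In case (a) we have $\C[G/K]\cap\C[G/L]=\C$. So $\delta$ is a monomorphism with injective source. In case (b) the endomorphism factors through $\delta$, and it is bijective because the $G_{\0}$-multiplicities are finite.
\end{proof}

\section{Localization}

\subsection{} The principle that odd symmetries concentrate integrals and cohomology near their zeros is found in \cite{SZ,SS2,SV}. We need a form of it which allows degenerate zeros. Let $H$ be a supergroup whose even part is a torus, possibly trivial, acting on a smooth affine supervariety $X$. Let $Z(X)$ be the closed set of complex points at which some nonzero element of $\h_{\1}$ vanishes. A map of $H$-modules is a \emph{stable isomorphism} if it is invertible modulo maps factoring through injective modules.

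\begin{lem}\label{L:excision} Let $Y_1,\dots,Y_r$ be $H$-invariant affine open subsets of $X$, and suppose that each point of $Z(X)$ lies in exactly one of them. Then $\C[X]\to\bigoplus_j\C[Y_j]$ is a stable isomorphism.
\end{lem}

\begin{proof} First let $Y\subseteq X$ be invariant, affine and open, with $Z(Y)=\emptyset$. Then $\h_{\1}$ embeds in the odd tangent space at each point of $Y$. Since $Y$ is affine and $H_{\0}$ is reductive, there is an $H_{\0}$-map $\h_{\1}^*\to\C[Y]_{\1}$ giving functions dual to these vector fields modulo nilpotents. Let $Y'$ be their zero scheme. The morphism $H\times^{H_{\0}}Y'\to Y$ of smooth supervarieties is an isomorphism on reduced varieties and on tangent spaces, hence an isomorphism. So $\C[Y]$ is induced from $H_{\0}$, and is injective.

Now cover $X$ by the $Y_j$ together with finitely many principal open sets which are defined by weight vectors and miss $Z(X)$. The \v Cech complex is a finite resolution of $\C[X]$. Apart from the summands $\C[Y_j]$ in degree zero, its terms are injective, hence also projective. The lemma follows.
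\end{proof}

\subsection{Removing a copy of $U$:} Choose $x\in\g(U)_{\1}$ as follows. In type $GL$ it is an isomorphism $U_{\0}\to U_{\1}$, and in type $P$ an alternating isomorphism $U_{\0}\to U_{\1}$, extended by zero in both cases. In type $OSp$ it is an odd root vector, and in type $Q$ it is the odd copy of $E_{1,2}$. In every case $\ker x=\operatorname{im}x$ in $U$. For a module $M$ let $M_x=\ker x/\operatorname{im}x$ be its Duflo--Serganova cohomology.

Let $V=V'\oplus U$ and $X=X_A(V)$. Put
$$X'=\{e\in X:e1_U=0\}=X_A(V'),\qquad X''=\{e\in X:e1_U=1_U=1_Ue\},$$
where in the first set we also require $1_Ue=0$. The element $x$ acts trivially on both subvarieties.

\begin{lem}\label{L:remove} Restriction induces a $G(V')$-isomorphism $\C[X]_x\cong\C[X']\oplus\C[X'']$.
\end{lem}

\begin{proof} Let $H$ be the purely odd group with $\h=\C x$. A point $e\in Z(X)$ commutes with $x$, so $x$ is the direct sum of $xe$ and $x(1-e)$. Each of these is determined by its component $V_{\0}\to V_{\1}$. The corresponding component of $x$ has rank one, or is alternating of rank two. Hence exactly one of $xe$ and $x(1-e)$ is zero.

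Set $p=1_{V'}$, and let $Y\subseteq X$ be the affine open set on which $epe$ is invertible on $eV$. Let $\mathcal N$ be the vector bundle over $X'$ whose fibre at $q$ consists of the pairs $\beta:qV\to U$, $\gamma:U\to qV$ with $\beta+\gamma\in J(V)$. The formula
$$e=(q+\beta)(q+\gamma\beta)^{-1}(q+\gamma)$$
identifies the open subset of $\mathcal N$ on which $q+\gamma\beta$ is invertible on $qV$ with $Y$, equivariantly for $G(U)$. With $h=e(epe)^{-1}e$, the inverse is given by $q=php$, $\beta=(1-p)hp$, $\gamma=ph(1-p)$.

At a point of $Z(\mathcal N)$ we have $x\beta=0$ and $\gamma x=0$. Since $\ker x=\operatorname{im}x$ in $U$, this gives $\gamma\beta=0$. So the point lies in $Y$, and it satisfies $xe=0$. Conversely, if $e\in Z(X)$ and $xe=ex=0$, then $e(1-p)e=0$ for the same reason, and so $e\in Y$. Thus $Z(\mathcal N)=Z(Y)$ is the set of zeros with $xe=0$.

The functions on $\mathcal N$ of degree $k\geq1$ along the fibres form an $H$-summand of the tensor product of $(U\oplus U^*)^{\otimes k}$ with a trivial module. This is injective, because $U$ is. By Lemma~\ref{L:excision} applied to $Y\subseteq\mathcal N$, the restriction $\C[Y]\to\C[X']$ is therefore a stable isomorphism.

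Replacing $e$ by $1-e$ gives a similar open set for $X''$. Each point of $Z(X)$ lies in exactly one of the two open sets, so a second application of Lemma~\ref{L:excision} finishes the proof.
\end{proof}

\begin{cor}\label{C:means} Let $V=V'\oplus W$ with $W\cong U^k$, $k\geq1$. Suppose that $X_A(V)$ has a mean, and that $f\in\C[X_A(V)]$ is $G(W)$-invariant.
\begin{itemize}
\item[(a)] If $U$ is not a summand of $A$, then $X_A(V')$ has a mean, and $\E f=\E(f|_{X_A(V')})$.
\item[(b)] If $A\cong V'\cong U$, then $\E f=\frac1{k+1}\bigl(f(1_{V'})+kf(b)\bigr)$ for any $b\in X_U(W)$.
\end{itemize}
\end{cor}

\begin{proof} Remove one copy of $U$ from $W$. The mean vanishes on the image of $x$. By Lemma~\ref{L:remove}, its value on an $x$-invariant function is therefore the sum of an integral over $X'$ and an integral over $X''$. In case (a) we have $X''=\emptyset$, and the claim follows by induction on $k$.

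In case (b), $X'=X_U(U^k)$ and $X''$ is a point of $X_U(W)$. Hence $\E f=c\,\E(f|_{X'})+(1-c)f(X'')$ for all $x$-invariant $f$, where $c$ is a constant. The mean on $G(U^{k+1})/G(U)^{k+1}$ is unique, so it is invariant under permutations of the $k+1$ idempotents. Their sum is $1$, so the mean of $e$ on $X_U(U^{k+1})$ is $1/(k+1)$. Taking for $f$ the entries of $(1-1_U)e(1-1_U)$ gives $c=k/(k+1)$. A $G(W)$-invariant function is constant on $X_U(W)$, and (b) follows by induction.
\end{proof}

\section{Construction of amalgams}

\subsection{Large rank:} Keep the notation of Section~\ref{S:series}. We choose a decomposition $V=A\oplus C\oplus W$, with $W\cong U^k$ and $k\geq1$, in each of the following situations.
\begin{itemize}
\item[(i)] $V_\circ=0$ and $n\geq3$. Take $A\cong C\cong U$.
\item[(ii)] $V_\circ$ is isomorphic to a nonzero summand of $U$, and $n\geq2$. Take $A=V_\circ$ and $C\cong U$.
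\item[(iii)] $V_\circ$ is not isomorphic to a summand of $U$, and $n\geq1$. The type is then $GL$ or $OSp$, and $V_\circ$ contains two copies of a space $A$ of dimension $(1|0)$ or $(0|2)$. Take $V_\circ=A\oplus C$.
\end{itemize}
In each case $A$ is isomorphic to a summand of $C$.

\begin{prop}\label{P:large} The subgroups $K=G(A)\times G(C\oplus W)$ and $L=G(A\oplus C)\times G(W)$ form an amalgam of $G=G(V)$ satisfying \eqref{E:A2}.
\end{prop}

\begin{proof} By (2.3.1) and (2.3.2), $K\cap L$ is detecting in $G$. This gives (A1) and \eqref{E:A2}. Let $\pi_K$ and $\pi_L$ be the projections of $\C[G/(K\cap L)]$ onto $\C[G/K]$ and $\C[G/L]$ given by the means along the fibres. We apply Lemma~\ref{L:criteria}(b) to $\psi=\pi_K(1-\pi_L)$. On functions on $X=G/K=X_A(V)$ we have $\psi=1-\Theta$, where
$$\Theta f(e)=\E_{\,b\in X_C((1-e)V)}\ h_e(b),\qquad h_e(b)=\E_{\,e'\in X_A((e+b)V)}\ f(e').$$
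By uniqueness of means, $\E\Theta=\E$. So it suffices to show that the submodule
$$Y=\{f\in\C[X]:\ \E f=0,\ \Theta f=f\}$$
is zero.

Put $V'=A\oplus C$. We first reduce to $X_A(V')$, by an argument familiar from the local structure of spherical varieties \cite{BLV}. The space $V'$ has a summand $A\otimes\C^2$, on which $SO(2)$ acts with weight spaces $A_+$ and $A_-$. Let $N\leq G$ be the unipotent subgroup defined by the positive weights of $SO(2)$. It is normalized by $G(W)$. Let $e_0$ be the projection onto $A\otimes(1,0)$. This space projects isomorphically onto both $A_+$ and $A_-$. Consequently $\xi\mapsto[\xi,e_0]$ maps
$$\g\cap\bigl(\Hom(A_-,W)\oplus\Hom(W,A_+)\bigr)\subseteq\operatorname{Lie}N$$
onto the normal space of $X_A(V')$ in $X$ at $e_0$. Thus $N\times X_A(V')\to X$ is a submersion at $(1,e_0)$. As $X$ is smooth and connected, the restriction $\C[X]^N\to\C[X_A(V')]$ is injective. Since $G(W)$ acts trivially on $X_A(V')$, every $N$-invariant function is $G(W)$-invariant.

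Let $f\in Y^N$, let $\mu$ be its mean over $X_A(V')$, and let $e\in X_A(V')$. The function $h_e$ is $G(W)$-invariant, and $h_e(1_{V'}-e)=\mu$. Fix $b_0\in X_U(W)$. Apply Corollary~\ref{C:means} first to $h_e$, and then, in cases (i) and (ii), to the mean defining $h_e(b_0)$. In the three cases we obtain, respectively,
$$\Theta f(e)=\frac{\mu+\frac k2\bigl(f(e)+f(b_0)\bigr)}{k+1},\qquad
\Theta f(e)=\frac{\mu+kf(e)}{k+1},\qquad \Theta f(e)=\mu.$$
The coefficient of $f(e)$ is never $1$. So $\Theta f=f$ forces $f$ to be constant on $X_A(V')$, hence constant on $X$, hence zero. Therefore $Y^N=0$, and $Y=0$ because $N$ is unipotent.
\end{proof}

\subsection{Defect one:} Let $G$ be connected, with $\g$ one of the simple Lie superalgebras $\mathfrak{sl}(m|1)$, $\osp(m|2)$ $(m\geq2)$, $\osp(2|2k)$, $\osp(3|2k)$, $D(2,1;\alpha)$, $G(3)$, $F(4)$. Fix a maximal torus $T$, an isotropic odd root $\beta$, and nonzero vectors $x\in\g_\beta$, $y\in\g_{-\beta}$. Let $H$ be the subgroup with $H_{\0}=T$ and $\h_{\1}=\C x+\C y$. It is detecting by \cite[Theorem 1.1(3)]{SS1}.

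Let $D$ be the centralizer of $z=[x,y]$. Its roots are those orthogonal to $\beta$. If some $w\in N_{G_{\0}}(T)$ sends $\beta$ to $-\beta$, put $K=D\cup wD$. Otherwise put $K=D$, and ignore all mention of $w$ below.

\begin{prop}\label{P:defect} The pair $(K,G_{\0})$ is an amalgam of $G$ satisfying \eqref{E:A2}.
\end{prop}

\begin{proof} Conditions (A1) and \eqref{E:A2} are clear, and $\g_{\0},x,y$ generate $\g$. By Lemma~\ref{L:criteria}(a) and (2.2.2), it is enough to show that $\C[G/K]/\C$ is injective over $H$. We work on $X=G/D$, on which $w$ acts from the right as an involution.

We begin with the zeros of $\h_{\1}$. The root $\beta$ is an extremal weight of a simple $G_{\0}$-summand of $\g_{\1}$. So the stabilizers $P_{\beta}$ and $P_{-\beta}$ of $\C x$ and $\C y$ in $G_{\0}$ are opposite parabolic subgroups with Levi factor $D_{\0}$. The two lines are conjugate only if $w$ exists. Inspection of the root systems shows that the odd roots of $\dd$ are $\pm\beta$, together with those of a direct factor $\osp(1|2k-2)$ when $\g=\osp(3|2k)$. A nonzero odd element of that factor has a nonzero nilpotent square. Hence $\h_{\1}$ is the set of elements of $\dd_{\1}$ with semisimple square.

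Suppose that $0\neq v\in\h_{\1}$ vanishes at $gD$. Then $g^{-1}v\in\dd_{\1}$, and so $g^{-1}v\in\h_{\1}$. If $[v,v]=0$, both $v$ and $g^{-1}v$ lie in $\C x\cup\C y$. If $[v,v]\neq0$, then $g$ normalizes $\C z$, hence $\dd$ and $\h_{\1}$, hence $\C x\cup\C y$. We conclude that
$$Z(X)\subseteq Z_1\cup Z_1w,\qquad\text{where } Z_1=(P_\beta\cup P_{-\beta})/D_{\0}.$$

Next we construct charts. Let $\lambda$ be a generic cocharacter of the smallest torus whose Lie algebra contains $z$. Its centralizer is $D$. Let $N^{\pm}$ be the unipotent subgroups of $G$ which it defines. The open set $\Omega=N^-N^+D/D$ is $D$-isomorphic to $\n^-\oplus\n^+$ by the exponential map. Since $z$ is invertible on $\n^-\oplus\n^+$, this module is injective over $H$, and so are the positive symmetric powers of its dual. Thus evaluation at the base point is a stable isomorphism $\C[\Omega]\to\C$.

Let $G_j$ be the simple factors of $G_{\0}$, and let $P_j^{\pm}\leq G_j$ be the parabolic subgroups defined by $\pm\lambda$. On each factor the invariant form of $\g$ is a multiple of the Killing form. So the component $\lambda_j$ of $\lambda$ is proportional to the dual of the component $\beta_j$ of $\beta$. It follows that $P_\beta\cap G_j$ is $P_j^+$ or $P_j^-$, according to the sign of $\langle\lambda_j,\beta_j\rangle$. In particular $Z_1\subseteq\Omega$.

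If $w$ exists, then $\beta$ vanishes on the centre of $\g_{\0}$, so $\sum_j\langle\lambda_j,\beta_j\rangle=\langle\lambda,\beta\rangle=0$ and both signs occur. Each of $P_{\beta}$ and $P_{-\beta}$ therefore meets some factor $G_j$ with $\beta_j\neq0$ in $P_j^-$. The component $w_j$ of $w$ does not fix $\beta_j$, so $P_j^-w_j$ is disjoint from $P_j^-P_j^+$ by the Bruhat decomposition. Hence $Z_1w\cap\Omega=\emptyset$.

Lemma~\ref{L:excision} now applies to $\Omega$ and $\Omega w$. It shows that evaluation $\C[X]\to\C[K/D]$ is a stable isomorphism of $H$-modules. Taking invariants under the right action of $K/D$, we see that evaluation $\C[G/K]\to\C$ is one as well. So $\C[G/K]/\C$ is injective over $H$.
\end{proof}

\subsection{The supergroups $GL(2|2)$ and $OSp(4|4)$:} Let $V=U\oplus U$ be of type $GL$ or $OSp$, and put $G=G(V)$ and $K=G(U)\wr\Sigma_2$.

\begin{prop}\label{P:two} The pair $(K,G_{\0})$ is an amalgam of $G$ satisfying \eqref{E:A2}.
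\end{prop}

\begin{proof} Let $\sigma$ be the involution $e\mapsto1-e$ of $X=X_U(V)$. Then $\C[G/K]=\C[X]^\sigma=\C\oplus Y$, where $Y$ is the kernel of the mean. As before, it suffices to prove that $Y$ is injective, and this can be checked on the identity component of $G$.

We determine the possible highest weights in $Y$. Write $V=U\otimes\C^2=U_+\oplus U_-$, and define $e_0$, as in the proof of Proposition~\ref{P:large}. The parabolic subgroup stabilizing $U_+$ has an open orbit through $e_0$, with stabilizer $G(U)$. Its Levi factor is $GL(U)\times GL(U)$ in type $GL$, and $GL(U)$ in type $OSp$. In each case we choose a Borel subalgebra of the Levi factor whose sum with $\g(U)$ is the whole Levi subalgebra. The resulting Borel subgroup of $G$ has an open orbit through $e_0$. A highest weight vector $f\in\C[X]$ is then determined by its weight $\nu$ and by $f(e_0)$, and $\nu$ is trivial on the stabilizer of $e_0$ in the torus. The rotation by $\pi/2$ in $SO(2)$ sends $e_0$ to $1-e_0$. So $f$ is $\sigma$-invariant only if $\nu$ is trivial on this rotation.

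In type $GL$, take opposite Borel subalgebras in the two factors, so that the weights of $V$ are ordered as $\epsilon_1,\delta_1,\delta_2,\epsilon_2$. A highest weight in $Y$ has the form $\nu=a(\epsilon_1-\epsilon_2)+b(\delta_1-\delta_2)\neq0$, with $a,b\geq0$ and $a+b$ even. We have
$$\nu+\rho=(a-\tfrac12)(\epsilon_1-\epsilon_2)+(b+\tfrac12)(\delta_1-\delta_2),$$
and $a-\frac12\neq\pm(b+\frac12)$. So every simple submodule of $Y$ is typical, hence injective \cite{Ka2}. Thus $Y$ equals its socle and is injective.

In type $OSp$, take the Borel subalgebra of $\gl(U)$ defined by an orthonormal basis of $U_{\0}$ followed by a symplectic basis of $U_{\1}$, with weights $\epsilon_1,\epsilon_2,\delta_1,\delta_2$. A highest weight in $Y$ has the form $\nu=(2a,2b\,|\,c,c)\neq0$, with integers $a\geq|b|$, $c\geq0$ and $a+b+c$ even. Here
$$\nu+\rho=(2a-1,\,2b-2\,|\,c+2,\,c+1).$$
We claim that $\{|2a-1|,|2b-2|\}\neq\{c+1,c+2\}$. Suppose that equality holds. If $a=0$, then $\nu=0$. If $b\geq1$, then $a=b$ and $c=2b-3$. If $a\geq1$ and $b\leq0$, then $(a+b,c)$ is $(1,-2b)$ or $(2,1-2b)$. In the last two cases $a+b+c$ is odd, which proves the claim.

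The central character of $\nu$ determines the sums $(2a-1)^{2r}+(2b-2)^{2r}-(c+2)^{2r}-(c+1)^{2r}$ for $r\geq1$. It therefore determines the two sets above after their common elements are cancelled. By the claim, one of $c+1,c+2$ survives this cancellation. So each central character allows only finitely many $\nu$. Each summand $Y_\chi$ of $Y$ with a given generalized central character thus has a socle of finite length. Injective hulls of simple modules are finite-dimensional, so $Y_\chi$ is finite-dimensional.

By Lemma~\ref{L:remove}, $\C[X]_x$ is the space of functions on two points which are exchanged by $\sigma$. Hence $(Y_\chi)_x=0$ for the odd root vector $x$. The set of $v\in\g_{\1}$ with $[v,v]=0$ and $(Y_\chi)_v\neq0$ is a closed cone, invariant under the identity component of $G_{\0}$. If it contained a nonzero point, it would contain a highest weight vector of $\g_{\1}$, and hence $x$. So it contains none. For a finite-dimensional module over a Kac--Moody superalgebra, semisimple over the even part, this implies projectivity \cite[Theorem 27]{SV}. Thus every $Y_\chi$ is injective, and so is $Y$.
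\end{proof}

\subsection{An integral in types $Q$ and $P$:} Let $V$ be of type $Q$ or $P$ and of rank $m$, meaning that $\dim V=(m|m)$. Let $A$ have rank one, so that $U=A\oplus A$. In type $Q$, let $\Gamma(V)=G(V)\times G(V)$ act on $J(V)$ by left and right multiplication. In type $P$, let $\Gamma(V)=GL(V)$ act by $y\mapsto gyg^*$. In this subsection and the next, products and powers of elements of $J(V)$ are taken in the symmetric algebra $S(J(V))$. We need three standard facts.

\begin{itemize}
\item[(4.4.1)] $S^d(J(V))$ is a direct sum of pairwise non-isomorphic simple $\Gamma(V)$-modules $S_\lambda(V)$, indexed by the strict partitions $\lambda$ of $d$ with at most $m$ parts. If $V'$ is a summand of $V$, then $S_\lambda(V')\subseteq S_\lambda(V)$.
\item[(4.4.2)] $S_{(k)}S_{(l)}\subseteq\bigoplus_{\lambda_1\geq k}S_\lambda$. If $g_t$ acts by $t$ on a summand of rank one and by $1$ on its complement, then the weights of $y\mapsto g_tyg_t$ on $S_\lambda$ are at most $2\lambda_1$.
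\item[(4.4.3)] The even $G(V)$-invariants in $S^d(J(V))$ are spanned by the components of $(1_V)^d$ in the $S_\lambda(V)$.
\end{itemize}

In type $Q$ these follow from Sergeev duality \cite[Chapters 3, 5]{CW}. The $S_\lambda$ are the simple ideals of the queer Schur superalgebra, attached to the polynomial representations of highest weight $\lambda$, and the invariants form its centre. In type $P$, the module $J(V)$ is a parity shift of $S^2V$ or $\Lambda^2V$. So $S_\lambda$ is the Schur functor with Frobenius symbol $(\lambda_1,\lambda_2,\dots|\lambda_1-1,\lambda_2-1,\dots)$, or its transpose \cite[I.5, I.8]{Ma}, \cite{SSS}. Its largest hook has length $2\lambda_1$, and (4.4.2) follows from the Littlewood--Richardson rule. The first fundamental theorem for the periplectic supergroup \cite{DLZ} says that the invariants of $V^{\otimes2d}$ are spanned by permutations of the $d$-th tensor power of the form. This gives (4.4.3).

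Let $Z_\lambda$ be the component of $(1_U)^d$ in $S_\lambda(U)$. The proof below identifies these elements with Schur $P$-polynomials in two variables. Identifications of this kind are known (cf.\ \cite{St,ASS,SSS}); we derive the one we need directly.

\begin{lem}\label{L:integral} There is an integral on $X_A(U)$ with $\int1=0$ and $\int a^k=Z_{(k)}$ for all $k\geq1$, where $a\in X_A(U)$ is the variable. Moreover, for even $d\geq2$,
$$\sum_{k=1}^{d-1}(-1)^k\binom dk Z_{(k)}Z_{(d-k)}=-2\sum_{|\lambda|=d}(-1)^{\lambda_2}Z_\lambda,$$
and all the $Z_\lambda$ with at most two parts are nonzero.
\end{lem}

\begin{proof} The variety $X=X_A(U)$ has dimension $(2|2)$ and reduced variety $GL(2)/T$. The even and the odd weights of its tangent space come in opposite pairs. So $X$ has a nonzero integral by (2.2.1). By (2.3.3) and (2.2.4), the subgroup $G(A)^2$ is not detecting in $G(U)$. Hence $\int1=0$.

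Let $a_{11},a_{22}$ be the diagonal entries of the block $U_{\0}\to U_{\0}$ of $a$. Put $u=a_{11}-a_{22}$ and $v=a_{11}+a_{22}$. The odd trace in type $Q$, or the supertrace in type $P$, identifies $J(U)^*$ with the adjoint module up to parity. Up to scalars, $u$ and $v$ then correspond to $\operatorname{diag}(1,-1)$ and $\operatorname{diag}(1,1)$, taken in the odd copy of $\gl(2)$ in type $Q$ and in the even part in type $P$. Let $x,y$ be odd root vectors of weights $\pm(\epsilon_1-\epsilon_2)$ in type $Q$, and $\pm(\epsilon_1+\epsilon_2)$ in type $P$. Computing brackets, one finds that $xu=0$, that $u=xs$ for a linear function $s$, and that $y(xv)$ is a nonzero multiple of $u$.

The first two facts give $u^j=x(su^{j-1})$ for $j\geq1$. Hence $\int u^j=0$ for all $j\geq0$. The third shows that $\eta=v-1$ is not zero on $X$, since $u$ is not. Now $\eta$ is even, nilpotent and $GL(2)$-invariant. So it generates the square of the ideal of odd functions, and $\eta^2=0$. By (2.2.1), $h\mapsto\int\eta h$ is a nonzero multiple of the mean on $GL(2)/T$. Normalize so that $\int\eta=2$. The mean of $a_{11}^j$ on $GL(2)/T$ is $\int_0^1t^j\,dt$.

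Let $r:S(J(U))\to\C[\xi_1,\xi_2]$ be the algebra homomorphism given on $J(U)$ by $a\mapsto\xi_1a_{11}+\xi_2a_{22}$. Put
$$c=\frac{\xi_1+\xi_2}{\xi_1-\xi_2},\qquad P_{k,l}=c\,(\xi_1^k\xi_2^l-\xi_1^l\xi_2^k),\qquad P_k=P_{k,0}.$$
On $X$ we have $r(a)=\frac12(\xi_1+\xi_2)(1+\eta)+\frac12(\xi_1-\xi_2)u$. In the integral of a power of $r(a)$, only the term linear in $\eta$ contributes. Thus
$$r\Bigl(\int a^k\Bigr)=k(\xi_1+\xi_2)\int_0^1\bigl(t\xi_1+(1-t)\xi_2\bigr)^{k-1}dt=P_k.$$
Since $a$ has rank one, $\int a^k$ is an invariant in $S_{(k)}(U)$, and so it is a multiple of $Z_{(k)}$. By (4.4.2), $r(Z_\lambda)$ has degree at most $\lambda_1$ in $\xi_1$. As $\sum_{|\lambda|=k}r(Z_\lambda)=(\xi_1+\xi_2)^k$, the coefficient of $\xi_1^k$ in $r(Z_{(k)})$ is $1$. The same holds for $P_k$. Therefore $\int a^k=Z_{(k)}$ and $r(Z_{(k)})=P_k$.

For $k>l\geq1$ we have
$$P_kP_l=P_{k+l,0}+2P_{k+l-1,1}+\dots+2P_{k+1,l-1}+P_{k,l}.$$
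Fix $d\geq1$ and $j<d/2$. By this identity, (4.4.2) and (4.4.3), the span of the $r(Z_{(d-l,l)})$ with $l\leq j$ contains the $j+1$ independent polynomials $P_{d-l,l}$ with $l\leq j$. So the two families have the same span. The polynomial $P_{d-l,l}$ has degree exactly $d-l$ in $\xi_1$. The degree bound now shows that $r(Z_{(d-j,j)})=\gamma_jP_{d-j,j}$ with $\gamma_j\neq0$. In particular $r$ is injective on the even invariants. From $(\xi_1+\xi_2)^d=c\,(\xi_1-\xi_2)(\xi_1+\xi_2)^{d-1}$ we read off $\gamma_j=\binom{d-1}{j}-\binom{d-1}{j-1}$. Finally, for even $d$, the binomial theorem gives
$$\sum_{k=1}^{d-1}(-1)^k\binom dkP_kP_{d-k}=-2c\,(\xi_1+\xi_2)(\xi_1-\xi_2)^{d-1}=-2\sum_{j<d/2}(-1)^j\gamma_jP_{d-j,j}.$$
This is the image under $r$ of the required identity.
\end{proof}

\subsection{Types $Q$ and $P$ in ranks three and four:} Let $V=A^m$ with $m=3$ or $4$, and put $G=G(V)$ and $L=G(A)\wr\Sigma_m$. Let $K=G(A)\times G(U)$ if $m=3$, and $K=G(U)\wr\Sigma_2$ if $m=4$.

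\begin{prop}\label{P:QP} The pair $(K,L)$ is an amalgam of $G$ satisfying \eqref{E:A2}.
\end{prop}

\begin{proof} The subgroup $K\cap L$ has finite index in $L$, so (A1) and \eqref{E:A2} follow from (2.3.1) and (2.3.3). We verify Lemma~\ref{L:criteria}(b). Functions on $G/G(A)^m$ are functions of $m$ orthogonal idempotents of rank one, and $\C[G/L]$ consists of the symmetric ones.

Let $\pr_k$ be the projection of $S^k(J(V))$ onto $S_{(k)}(V)$. For $e\in X_U(V)$ let $\int_{a\leq e}$ denote the integral of Lemma~\ref{L:integral} on $X_A(eV)$. By equivariance,
$$\int_{a\leq e}1=0,\qquad\int_{a\leq e}a^k=\pr_k(e^k)\quad(k\geq1).$$
On a variety of idempotents, the functions $f_\phi(e)=\phi(e^d)$ with $\phi\in S^d(J(V))^*$ and $d\geq0$ span the coordinate ring. We filter this ring by the degree $d$.

Let $m=3$, so that $G/K=X_A(V)$. Define
$$\psi h(e)=\int_{a\leq1-e}\bigl(h(a,e,1-e-a)-h(e,a,1-e-a)\bigr).$$
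This map kills symmetric functions. On functions of the first idempotent it is $\psi f(e)=\int_{a\leq1-e}f(a)$. For $d\geq1$ we get $\psi f_\phi(e)=\phi(\pr_d((1-e)^d))$. Since $e$ has rank one, $\pr_d(e^d)=e^d$. Thus $\psi f_\phi\equiv(-1)^df_\phi$ modulo lower degree, and $\psi$ is injective on $\C[G/K]/\C$.

Let $m=4$, so that $\C[G/K]=\C[X_U(V)]^\sigma$ with $\sigma(e)=1-e$. A function $f$ on $X_U(V)$ is regarded as the function $f(e_1+e_2)$ of four idempotents. Define
$$\psi_0h(e)=\int_{a\leq e}\int_{b\leq1-e}\bigl(h(a,b,e-a,1-e-b)-h(a,e-a,b,1-e-b)\bigr),$$
and $\psi=\frac12(1+\sigma)\psi_0$. Again symmetric functions are killed. For $f\in\C[X_U(V)]$ the function $\psi_0f(e)=\iint f(a+b)$ is already $\sigma$-invariant. Expanding $(a+b)^d$ gives
$$\psi f_\phi(e)=\sum_{k=1}^{d-1}\binom dk\,\phi\bigl(\pr_k(e^k)\pr_{d-k}((1-e)^{d-k})\bigr).$$
Thus $\psi$ preserves the filtration. For even $d\geq2$ we have $\psi f_\phi\equiv f_{\phi\circ\theta}$ modulo lower degree, where $\theta$ is the $\Gamma(V)$-endomorphism of $S^d(J(V))$ defined by
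$$\theta(y^d)=\sum_{k=1}^{d-1}(-1)^k\binom dk\pr_k(y^k)\pr_{d-k}(y^{d-k}).$$
By (4.4.1), $\theta$ is a scalar on each $S_\lambda(V)$. Taking $y=1_U$ and using Lemma~\ref{L:integral}, we see that this scalar is $-2(-1)^{\lambda_2}$ when $\lambda$ has at most two parts. Only such $\lambda$ occur in $e^d$. Hence $\psi^2f_\phi\equiv4f_\phi$ modulo lower degree.

Since $\sigma f_\phi\equiv(-1)^df_\phi$, a nonconstant $\sigma$-invariant function $f$ has even degree $d\geq2$. Then $\psi^2f$ also has degree $d$. So $\psi$ is injective on $\C[G/K]/\C$.
\end{proof}

\section{The stable elements theorem}

\subsection{} We first transport the amalgams of Section 4 to a general supergroup. A \emph{chief factor} of $\g$ is a minimal nonzero ideal of a quotient of $\g$.

\begin{prop}\label{P:exists} Suppose that $G=G'$, and that $\g$ has a simple chief factor $\s$ with $\s_{\1}\neq0$. Then either $G$ has an amalgam, or $G\cong N\times OSp(1|2k)$ for some subgroup $N$ and some $k\geq1$.
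\end{prop}

\begin{proof} Let $\pi:G\to\bar G$ be the surjection onto the image of $G$ in $\operatorname{Aut}\s$, and let $N$ be its kernel. The algebra $\s$ is one of the simple classical Lie superalgebras of \cite{Ka1}. By \cite[Proposition 5.1.2]{Ka1}, its odd derivations are inner, except that $\operatorname{Der}\mathfrak{psq}(m)=\mathfrak{pq}(m)$. Since $G=G'$, the group $\bar G$ is connected, and its Lie superalgebra is $\s$ or $\mathfrak{pq}(m)$.

Suppose that $\s\cong\osp(1|2k)$. Identify $\s_{\0}$ with the ideal of $\g_{\0}$ complementary to $\n_{\0}$, and $\s_{\1}$ with a $\g_{\0}$-complement of $\n_{\1}$ in $\g_{\1}$. Then $[\n_{\0},\s_{\1}]=0$. Also $[\s_{\1},\s_{\1}]=\s_{\0}$, because $S^2(\s_{\1})$ is the adjoint module of $\s_{\0}$. For $u\in\s_{\1}$ and $v\in\n_{\1}$ we get $[[u,u],v]=2[u,[u,v]]=0$. So $\s_{\0}$ acts trivially on $\n$, and this forces $[\s_{\1},\n_{\1}]=0$. Hence $\g=\n\times\s$. As $Sp(2k)$ is simply connected and acts faithfully on $\s$, we obtain $G\cong N\times OSp(1|2k)$.

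In all other cases $\bar G$ has an amalgam. If $\s$ is exceptional, or comes from a space of type $GL$ or $OSp$ with $n=1$, this is Proposition~\ref{P:defect}. Otherwise $\bar G$ is a normal subgroup of the quotient of some $G(V)$ by its scalars, and $V$ is covered by Proposition~\ref{P:large}, \ref{P:two} or \ref{P:QP}. In those propositions $K\cap L$ contains the scalars. It also maps onto the quotient of $G(V)$ by the preimage of $\bar G$: that quotient is generated by the diagonal torus in types $GL$ and $P$, by any reflection in type $OSp$, and by $Q(1)^m$ in type $Q$. Thus $\bar G$ is transitive on $G(V)/(K\cap L)$. The corresponding subgroups $\bar K,\bar L$ of $\bar G$ have the same homogeneous spaces as $K,L$, so they satisfy (A1) and (A3). They inherit \eqref{E:A2} as well.

Now let $K=\pi^{-1}\bar K$ and $L=\pi^{-1}\bar L$. The homogeneous spaces are again unchanged, so only (A2) needs proof. Let $\bar S$ be a Sylow subgroup of $\bar K$ containing a detecting subgroup $\bar R$ of $\bar K\cap\bar L$. Let $S$ be a Sylow subgroup of $\pi^{-1}\bar S$; it is also one of $K$. The inclusion $\C[\bar S/\pi S]\subseteq\C[\pi^{-1}\bar S/S]$ shows that $\pi S$ is detecting in $\bar S$. Hence $\pi S=\bar S$. Setting $R=S\cap\pi^{-1}\bar R$, we obtain
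$$\pi^{-1}\bar R/R\cong\pi^{-1}\bar S/S.$$
So $R$ is detecting in $\pi^{-1}\bar R$, and the latter is detecting in $K\cap L$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}:} Restricted classes are stable. Indeed, $G_{\0}$ acts trivially on $\HH^{i}(G,M)$. Further, the $G$-map $M\to\g^*\otimes M$ given by the action induces a morphism of $\delta$-functors $\HH^{\bullet}(G,M)\to\HH^{\bullet}(G,\g^*\otimes M)$. It vanishes in degree zero, and hence in all degrees. Restricting to $R$ and evaluating at an element of $\g^R$ gives the second half of \eqref{E:stable}.

For the converse it suffices to treat a Sylow subgroup. Indeed, let $S$ be a Sylow subgroup of $K$, and suppose that the restriction of $\zeta\in\HH^{i}(K,M)$ to $S$ extends to a class on $G$. That class agrees with $\zeta$ on $S$, and so on $K$.

Let then $S$ be a Sylow subgroup of $G$, and let $\zeta\in\HH^{i}(S,M)$ be stable. We prove that $\zeta$ extends to $G$ by induction on $\dim G$. Note that the restriction of $\zeta$ to a subgroup $S_1\leq S$ is stable with respect to any subgroup of $G$ containing $S_1$.

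We may assume that $G=G'$. For $S\leq G'$, and $G_{\0}=G'_{\0}N_{G_{\0}}(S)$ by (2.2.3). If $\zeta$ extends to a class $\zeta'$ on $G'$, then $\zeta'$ is unique, and so it is fixed by $N_{G_{\0}}(S)$. It therefore lies in $\HH^{i}(G',M)^{G_{\0}}$. This is $\HH^{i}(G,M)$, since $G/G'$ is even and its modules are semisimple.

If $\g$ contains no $\osp(1|2)$, then $S=G$ by (2.2.4), and there is nothing to prove. Otherwise the simple algebra $\osp(1|2)$ embeds in a chief factor $\s$. By \cite[Section 6]{Se}, a minimal ideal of a quasireductive Lie superalgebra is simple, abelian, or the tensor product of a simple Lie algebra with $\Lambda(\C)$. In the last two cases its odd elements supercommute. So $\s$ is simple, and Proposition~\ref{P:exists} applies.

Suppose that $G=N\times OSp(1|2k)$. Modules for the second factor are semisimple. Hence $N$ is detecting, $S\leq N$, and $\HH^{i}(G,M)=\HH^{i}(N,M)^{\osp(1|2k)}$. By induction $\zeta$ extends to a class $\zeta_N$ on $N$. Since $\osp(1|2k)\subseteq\g^S$ annihilates $\zeta$, and $S$ is detecting in $N$, it annihilates $\zeta_N$. Thus $\zeta$ extends to $G$.

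Suppose finally that $G$ has an amalgam $(K,L)$. By (A2) and (2.2.3), after conjugating the amalgam we may assume that $S\leq K$ and that $S$ contains a Sylow subgroup $S_1$ of $K\cap L$. By (A1), $S_1$ is a Sylow subgroup of $L$. By induction, $\zeta$ extends to a class $\zeta_K$ on $K$, and $\res_{S_1}\zeta$ extends to a class $\zeta_L$ on $L$. These classes agree on $S_1$, hence on $K\cap L$. By Proposition~\ref{P:glue}, $\zeta_K$ extends to $G$.

Each step of the induction appeals to at most two smaller groups, and uses \eqref{E:stable} directly for at most one subgroup. None of the choices depends on $M$ or $i$. This proves the last assertion of the theorem. \qed

\section{Applications}

\subsection{Reduction to small rank:} Let $V$ and $F$ be as in Section~\ref{S:series}. In the next statement, $FH$ denotes the subgroup generated by $F$ and $H$.

\begin{prop}\label{P:small} A class $\zeta\in\HH^{i}(F,M)$ extends to $G(V)$ if and only if it extends to $F\,G(U_j\oplus U_l)$ for all $j\neq l$, and to $F\,G(V_\circ\oplus U_j)$ for all $j$.
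\end{prop}

\begin{proof} Only sufficiency needs proof. Condition (A3) is unchanged when all the groups are multiplied by a fixed direct factor, so we may carry such a factor through the argument. Also, if $K_j$ is detecting in $G_j$ for $j=1,2$, then the pair $(G_1\times K_2,\,K_1\times G_2)$ satisfies (A3) in $G_1\times G_2$: the map $\delta$ is split by the mean on $G_1/K_1$. By Proposition~\ref{P:glue}, extensions of $\zeta$ on disjoint sets of summands can therefore be combined.

Case (i) of Proposition~\ref{P:large} now shows, by induction on $|I|$, that $\zeta$ extends to $F\,G(\bigoplus_{j\in I}U_j)$ for every set $I$. In particular it extends to $G(V_\circ)\times G(U^n)$. This suffices if $V_\circ=0$, and the proposition is trivial if $n\leq1$. In case (ii) the class extends to both members of the amalgam. In case (iii) its restriction to $G(A)\times G(C)\times\prod_jG(U_j)$ extends to $L$, and it extends to $K$ by induction on $\dim V_\circ$. In both cases the two extensions agree on $K\cap L$, since they agree on a detecting subgroup. Proposition~\ref{P:glue} completes the proof.
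\end{proof}

\subsection{Proof of Theorem~\ref{T:gl}:} The sum of the non-integral weight spaces of $M$ is a $\g$-summand. It contributes nothing to either side, since $\f$ contains the diagonal matrices. So we may assume that $M$ is a rational $GL(m|n)$-module. We have $\f=\operatorname{Lie}F$, and the stated conditions are instances of \eqref{E:stable}. Suppose that $\zeta$ satisfies them.

Let $m=n$, and put $H=\prod_{j\geq3}G(U_j)$. The class $\res_H\zeta$ is annihilated by $\f_{(1)}\oplus\f_{(2)}$ and by $E_{1,2}$, and by symmetry also by $E_{2,1}$. These generate $\g(U_1\oplus U_2)$. Let $(K,L)$ be the amalgam of $G(U_1\oplus U_2)$ from Proposition~\ref{P:two}. By $\Sigma_n$-invariance, $\zeta$ extends to $K\times H$. Since $L$ is even and fixes $\res_H\zeta$, the restriction of this extension to $(K\cap L)\times H$ extends to $L\times H$. So $\zeta$ extends to $F\,G(U_1\oplus U_2)$. By symmetry, Proposition~\ref{P:small} applies.

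Let $m>n$. The class $\res_{\f'}\zeta$ is annihilated by $\g(V_\circ)\oplus\f_{(1)}$ and by $E_{1,m}$. It is a vector of weight zero in a rational $G(V_\circ\oplus U_1)$-module, so it is also annihilated by $E_{m,1}$, and hence by all of $\g(V_\circ\oplus U_1)$. Using Proposition~\ref{P:defect} as we used Proposition~\ref{P:two} above, we find that $\zeta$ extends to $F\,G(V_\circ\oplus U_1)$. By symmetry it extends to every $F\,G(V_\circ\oplus U_j)$. If $n\geq2$, the restriction of $\zeta$ to $\prod_{j\geq3}G(U_j)$ is then annihilated by $\g(V_\circ\oplus U_1)$ and $\g(V_\circ\oplus U_2)$. The algebra they generate contains $\g(U_1\oplus U_2)$. The argument for $m=n$ extends $\zeta$ to $F\,G(U_1\oplus U_2)$, and Proposition~\ref{P:small} applies again. \qed

\subsection{Types $Q$ and $P$:} In these types the Weyl group alone controls the image.

\begin{thm} Let $G=G(V)$ be $Q(m)$ or $P(m)$. A class $\zeta\in\HH^{i}(F,M)$ extends to $G$ if and only if $\zeta$ and $w\zeta$ agree on $F\cap wFw^{-1}$ for every $w\in\Sigma_m$.
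\end{thm}

\begin{proof} The condition is clearly necessary. For sufficiency, let $V'$ be $U_j\oplus U_l$, or $V_\circ\oplus U_j$ with $V_\circ\neq0$. Let $(K,L)$ be the amalgam of $G(V')$ from Proposition~\ref{P:QP}, and let $H$ be the product of the remaining factors of $F$. Both $K$ and $L$ are obtained from their identity components by adjoining permutations. So the condition shows that $\zeta$ extends to $K\times H$, and that its restriction to the identity component of $L\times H$ extends to $L\times H$. The two extensions agree on $(K\cap L)\times H$, since they agree on a subgroup of finite index. Now apply Propositions~\ref{P:glue} and \ref{P:small}.
\end{proof}

\subsection{}\label{S:remarks} The equation in Theorem~\ref{T:gl} cannot be omitted in any positive degree when $n\geq2$ and $m\geq3$. Let $G=GL(m|n)$ and $N=\Sigma_n\ltimes F$. Points of $G/N$ are unordered $n$-tuples $\{e_j\}$ of orthogonal idempotents of rank $(1|1)$. The function $\sum_j((e_j)_{11})^2$ is $G(U_n)$-invariant. It is not constant on the locus where some $e_j$ equals $1_{U_n}$, and $G(U_n)$ acts trivially on that locus. So it gives a nonzero element of $(\C[G/N]/\C)_x$, for $x\in\g(U_n)$ as in Lemma~\ref{L:remove}. Thus the summand $\C[G/N]/\C$ of $\C[G/N]$ is not injective. By dimension shifting, for each $i\geq1$ there is a finite-dimensional $M$ such that $\HH^{i}(\g,\g_{\0},M)$ is strictly smaller than $\HH^{i}(\f,\f_{\0},M)^{N}$.

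Finally, in type $P$ the subgroup $F$ cannot in general be replaced by the one attached to the subalgebra $\f$ of \cite{BKN,LNZ}. For $P(2)$ that subalgebra has odd dimension two, whereas by (2.2.4) and (2.3.3) every detecting subgroup has odd dimension four. So the results of \cite{SSV} show that type $P$ has to be excluded from the statement of \cite[Theorem 3.3.1]{LNZ}. That theorem is not used in the proofs above.

\end{document}
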